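# A short proof of uniqueness for the Kelvin–Voigt inverse problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qiu, Fu, Ye and Zhou proved that the displacement-to-traction map of a Kelvin–Voigt equation determines the elastic coefficient and the time-dependent viscosity, provided that the viscosity metric is simple at each time. We give a short proof based on the coercivity of one conjugated energy form. It uses no boundary determination, no backward equation and no estimates of normal derivatives.

## 1. The theorem and what is new

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected domain with smooth boundary $\Gamma$ and outer unit normal $\nu$. Let $T>0$, $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\Gamma$. Write $Kv(t)=\int_0^t v(s)\,ds$. All functions are real-valued.

For $a,b\in C^\infty(\overline Q)$ with $b>0$, consider
$$
u_{tt}=\operatorname{div}(a\nabla u+b\nabla u_t)\ \text{ in }Q,\qquad u|_\Sigma=f,\qquad u(0)=u_t(0)=0 .
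$$
The displacement-to-traction map is
$$
\Lambda_{a,b}f=(a\,\partial_\nu u+b\,\partial_\nu u_t)|_\Sigma,\qquad f=Kh,\quad h\in C_c^\infty(\Sigma).
$$
Put $g_b(t)=b(t,\cdot)^{-1}dx^2$. A metric on $\overline\Omega$ is *simple* if it is nontrapping, has no conjugate points, and makes $\Gamma$ strictly convex.

**Theorem.** *For $j=1,2$, let $a_j,b_j\in C^\infty(\overline Q)$ with $b_j>0$, and suppose that $g_{b_j}(t)$ is simple for every $t\in[0,T]$. If $\Lambda_{a_1,b_1}Kh=\Lambda_{a_2,b_2}Kh$ for all $h\in C_c^\infty(\Sigma)$, then $a_1=a_2$ and $b_1=b_2$ on $\overline Q$.*

### Previous results

For time-independent $a_j$, this is Theorem 1.1 of Qiu, Fu, Ye and Zhou [QFYZ]. To my knowledge theirs is the only earlier proof. It adapts Feizmohammadi's method for nonautonomous heat equations [F] and has four stages:

1. All boundary derivatives of $a$ and $b$ are determined by an oscillatory expansion of arbitrary order. This lets one extend $b_1,b_2$ so that they agree outside $\Omega$.
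2. Exact forward and backward exponential solutions are constructed, with $H^2$ and normal-trace bounds on the remainders.
3. The boundary distances are identified by comparing geodesics of the two extended metrics at a pair of points where their distance functions differ most.
4. Conformal boundary rigidity gives $b$. An integral identity and injectivity of the ray transform then give $a$.

Qiu, Fu and Xu [QFX] later treated $a\equiv1$ and time-independent $b$ without a geometric hypothesis. Their Laplace transform argument does not cover time-dependent $b$.

### What is new

The contribution is the proof. Stages 1 and 3 are replaced by a formula that reads the boundary distances directly from the data of a single medium (Proposition 2). Its key step is the inequality (11), which needs only coercivity and a solution of a transport equation. We do not even need to show first that $b_1=b_2$ on $\Sigma$. Stage 2 reduces to one more use of the same coercivity. As a by-product, $a$ may depend on time.

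The phase and amplitudes below, and the reduction to the two geometric theorems of stage 4, come from [F, QFYZ]. The view of the conjugated memory as an approximate identity comes from [QFYZ]. Proposition 2 is in the spirit of Varadhan's formula [V] and the enclosure method [IK], and its upper bound is an instance of the Davies–Gaffney method [D]. The two geometric theorems, which [QFYZ] cites, are proved in Section 7 by a short variant of arguments of Croke [C] and Ivanov [I].

## 2. Standard facts and the forward problem

We use three standard facts.

**(P) Parabolic regularity** [DHP, Theorem 2.1]. Let
$$
W=\{w\in H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2(\Omega)):\ w(0)=0\},\qquad W_0=\{w\in W:\ w|_\Sigma=0\}.
$$
Then $\partial_t-\operatorname{div}(b\nabla\,\cdot\,):W_0\to L^2(Q)$ is an isomorphism.

**(G) Simple metrics** [PSU, §3.8]. In a simple manifold, any two points are joined by a unique geodesic, which is minimizing. Each exponential map is a diffeomorphism from its maximal domain onto the manifold. A nonconstant maximal geodesic, which we call a *chord*, meets the boundary exactly at its two distinct endpoints, and does so transversally. Simplicity persists under small smooth perturbations of the metric, and hence of the domain.

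**(S) Santaló's formula** [PSU, Chapter 3]. For a simple metric $g$ there is a positive measure $\sigma$ on the set of chords such that
$$
\int F\,dV_g=\int\Big(\int_\gamma F\,ds_g\Big)\,d\sigma(\gamma)
$$
for every continuous $F$.

In terms of $v=u_t$, the forward problem is
$$
v_t-\operatorname{div}(b\nabla v+aK\nabla v)=0,\qquad v|_\Sigma=h,\qquad v\in W. \tag{1}
$$
To solve it, let $G$ be the inverse in (P), and put $BF=\operatorname{div}(aK\nabla GF)$. The energy identity shows that $GF$ on $(0,t)$ depends only on $F$ on $(0,t)$. Hence
$$
\|BF(t)\|_{L^2(\Omega)}^2\le C\int_0^t\|F(s)\|^2_{L^2(\Omega)}\,ds .
$$
Iteration gives $\|B^m\|^2\le (CT)^m/m!$ on $L^2(Q)$, so $I-B$ is invertible. On $W_0$ the operator in (1) equals $(I-B)G^{-1}$, which is therefore an isomorphism. Subtracting a smooth extension of $h$ shows that (1) has a unique solution.

Write $Rh=\Lambda_{a,b}Kh$. The divergence theorem gives
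$$
\int_\Sigma (Rh)\,z=\int_Q \big(v_tz+(b\nabla v+aK\nabla v)\cdot\nabla z\big)\qquad(z\in W). \tag{2}
$$

## 3. Phase and amplitudes

Sections 3–5 concern a single pair $(a,b)$ with $g(t)=g_b(t)$ simple for all $t$. Let $\mathcal C\subset W$ be the space of smooth functions on $\overline Q$ that vanish near $t=0$ and $t=T$.

Fix $t_0\in(0,T)$ and distinct points $p,q\in\Gamma$. Let $\gamma$ be the $g(t_0)$-chord from $p$ to $q$, and let $\ell=d_{g(t_0)}(p,q)$ be its length.

Extend $b$ smoothly and positively beyond $\overline\Omega$, in any way. By (G) and compactness of $[0,T]$, a small closed neighbourhood $D$ of $\overline\Omega$ is simple for every $g(t)$. Prolong $\gamma$ to a chord of $D$. The prolongation does not return to $\overline\Omega$, because the unique geodesic of $D$ joining two points of $\overline\Omega$ is the one lying in $\overline\Omega$.

Choose an interior point $x_0$ of $D$ on the prolongation, before $p$. Introduce polar coordinates
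$$
x=\exp^{g(t)}_{x_0}\big(r\,b(t,x_0)^{1/2}\omega\big),\qquad \omega\in\mathbb S^{n-1},\qquad dx=J\,dr\,d\omega .
$$
The functions $r$, $\omega$ and $J>0$ are smooth in $(t,x)$ for $x\ne x_0$. Let $\omega_0$ be the direction of $\gamma$ at time $t_0$. By the Gauss lemma,
$$
b|\nabla r|^2=1,\qquad X:=b\nabla r=\partial_r,\qquad\text{and hence}\qquad \operatorname{div}X=\partial_r\log J .
$$
We write $Xw=X\cdot\nabla w$. Time derivatives are always taken at fixed $x$.

Set $\phi=\lambda t-r$ with a large constant $\lambda$. Then, on $\overline Q$,
$$
b|\nabla\phi|^2=1,\qquad b\nabla\phi=-X,\qquad \phi_t\ge1,\qquad \phi(t_0,p)-\phi(t_0,q)=\ell. \tag{3}
$$

Take $\chi\in C_c^\infty((0,T)\times\mathbb S^{n-1})$ with $\chi(t_0,\omega_0)\neq0$ and $\int\chi^2\,d\omega\,dt=1$. Fix a small $r_0>0$ and define
$$
\mu_\pm=\chi(t,\omega)\,J^{-1/2}\exp\Big(\mp\frac12\int_{r_0}^r\phi_t\,dr'\Big),
$$
where the integral is along the ray with fixed $(t,\omega)$. Then $\mu_\pm\in\mathcal C$ and
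$$
2X\mu_\pm+(\operatorname{div}X\pm\phi_t)\mu_\pm=0. \tag{4}
$$

Let $\operatorname{supp}\chi$ shrink to $(t_0,\omega_0)$. The supports of $\mu_\pm|_\Sigma$ then shrink to the two points $(t_0,p)$ and $(t_0,q)$. Moreover, for $F\in C(\overline Q)$,
$$
\int_Q F\mu_+\mu_-=\int\chi^2\Big(\int_{\{r:\,x\in\Omega\}}F\,dr\Big)d\omega\,dt\ \longrightarrow\ \int_\gamma F(t_0,\cdot)\,ds_{g(t_0)}. \tag{5}
$$
Indeed, the inner integral is continuous at $(t_0,\omega_0)$ because $\gamma$ meets $\Gamma$ transversally.

## 4. The conjugated energy form

Let $\tau\ge1$ and $\Theta=\tau^2t+\tau\phi$. Write $\|\cdot\|$ for the $L^2(Q)$ norm, and set
$$
\|w\|_\tau^2=\|\nabla w\|^2+\tau\|w\|^2 .
$$
Constants $c,C>0$ may depend on the coefficients and on the choices in Section 3, but not on $\tau$.

For $w,z\in W$, let $A(w,z)$ be the right side of (2) with $v$ and $z$ replaced by $e^\Theta w$ and $e^{-\Theta}z$. The terms $\tau^2wz$ and $-\tau^2b|\nabla\phi|^2wz$ cancel by (3). What remains is $A=P+\tau S+M$, where
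$$
\begin{aligned}
P(w,z)&=\int_Q (w_tz+b\nabla w\cdot\nabla z),\\
S(w,z)&=\int_Q (z\,Xw-w\,Xz+\phi_twz),\\
M(w,z)&=\tau^{-2}\int_Q a\,K_\tau(\nabla w+\tau w\nabla\phi)\cdot(\nabla z-\tau z\nabla\phi),
\end{aligned}
$$
and $K_\tau F=\tau^2e^{-\Theta}K(e^\Theta F)$. Only $M$ involves $a$.

**Lemma 1.** *For all large $\tau$ and all $w\in W$, $y\in W_0$, $F\in\mathcal C$:*

- (a) $A(w,w)\ge c\|w\|_\tau^2$;
- (b) $|A(F,w)|+|A(w,F)|\le C\tau\|F\|_{C^1}\|w\|_\tau$;
- (c) $\big|A(w,\mu_-)-\tau\int_\Sigma(X\cdot\nu)\,w\mu_-\big|\le C\|w\|_\tau$;
- (d) $|A(\mu_+,y)|\le C\tau^{-1/2}\|y\|_\tau$.

*Proof.* Since $\Theta_t\ge\tau^2$, the kernel of $K_\tau$ is at most $\tau^2e^{-\tau^2(t-s)}$ for $s<t$. Young's inequality gives $\|K_\tau\|\le1$ on $L^2(Q)$. Also $\|\nabla w\pm\tau w\nabla\phi\|\le C\tau^{1/2}\|w\|_\tau$, so
$$
|M(w,z)|\le C\tau^{-1}\|w\|_\tau\|z\|_\tau .
$$
We have
$$
P(w,w)=\tfrac12\int_\Omega w(T)^2+\int_Qb|\nabla w|^2,\qquad S(w,w)=\int_Q\phi_tw^2\ge\|w\|^2 .
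$$
These three relations prove (a).

Since $\|F\|_\tau\le C\tau^{1/2}\|F\|_{C^1}$, we also have
$$
|M(F,w)|+|M(w,F)|\le C\tau^{-1/2}\|F\|_{C^1}\|w\|_\tau. \tag{6}
$$
Each of $P(F,w)$, $P(w,F)$, $S(F,w)$, $S(w,F)$ is bounded by $C\|F\|_{C^1}\|w\|_\tau$. For $P(w,F)$ this uses $\int_Qw_tF=-\int_QwF_t$. This proves (b).

Integration by parts in $x$ and the transport equations (4) give
$$
S(w,\mu_-)=\int_\Sigma(X\cdot\nu)\,w\mu_-,\qquad S(\mu_+,y)=0 .
$$
The first identity, with the bounds on $P$ and $M$ just noted, proves (c). The second proves (d), in view of (6) and
$$
|P(\mu_+,y)|=\Big|\int_Q\big(\partial_t\mu_+-\operatorname{div}(b\nabla\mu_+)\big)y\Big|\le C\|y\|\le C\tau^{-1/2}\|y\|_\tau.\qquad\square
$$

For $h,k\in C_c^\infty(\Sigma)$ define
$$
N(h,k)=\int_\Sigma R(e^\Theta h)\,e^{-\Theta}k .
$$
Let $e^\Theta w_h$ be the solution of (1) with boundary value $e^\Theta h$. Then $w_h\in W$ and $w_h|_\Sigma=h$, and (2) becomes
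$$
N(h,k)=A(w_h,z)\qquad\text{for every }z\in W\text{ with }z|_\Sigma=k. \tag{7}
$$
In particular, $A(w_h,\cdot)$ vanishes on $W_0$. So if $F\in\mathcal C$ has trace $h$, then $y=w_h-F\in W_0$ satisfies
$$
c\|y\|_\tau^2\le A(y,y)=-A(F,y). \tag{8}
$$

## 5. The data determine the boundary distances

For $x\in\Gamma$, let $U_\varepsilon(x)$ be the set of points of $\Sigma$ at Euclidean distance less than $\varepsilon$ from $(t_0,x)$. Define
$$
m_\varepsilon(\tau)=\sup\Big|\int_\Sigma R(e^{\tau^2t}h)\,e^{-\tau^2t}k\Big| ,
$$
where the supremum is over $h\in C_c^\infty(U_\varepsilon(p))$ and $k\in C_c^\infty(U_\varepsilon(q))$ of $C^1$ norm at most $1$. This quantity depends on the coefficients only through $R$.

**Proposition 2.**
$$
d_{g(t_0)}(p,q)=-\lim_{\varepsilon\to0}\ \limsup_{\tau\to\infty}\ \frac{\log m_\varepsilon(\tau)}{\tau}.
$$

*Proof.* Let $L$ be a Lipschitz constant of $\phi$ on $\Sigma$. By (3), for $h\in C_c^\infty(U_\varepsilon(p))$ and $k\in C_c^\infty(U_\varepsilon(q))$,
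$$
\|e^{\pm\tau\phi}h\|_{C^1}\,\|e^{\mp\tau\phi}k\|_{C^1}\le C\tau^2e^{\tau(\pm\ell+2L\varepsilon)}\|h\|_{C^1}\|k\|_{C^1}. \tag{9}
$$

*Upper bound.* Extend $h,k$ to $\tilde h,\tilde k\in\mathcal C$ with comparable $C^1$ norms, using a fixed collar of $\Gamma$ and a cutoff. By (8) with $F=\tilde h$ and Lemma 1(b), we get $\|w_h\|_\tau\le C\tau\|h\|_{C^1}$. Then (7) with $z=\tilde k$ and Lemma 1(b) give
$$
|N(h,k)|\le C\tau^2\|h\|_{C^1}\|k\|_{C^1},
$$
with $C$ independent of $h$ and $k$. The integral defining $m_\varepsilon(\tau)$ equals $N(e^{-\tau\phi}h,e^{\tau\phi}k)$. Hence (9) yields
$$
m_\varepsilon(\tau)\le C\tau^4e^{-\tau(\ell-2L\varepsilon)}. \tag{10}
$$

*Lower bound.* The chord $\gamma$ enters $\Omega$ transversally at $p$. So for small $\varepsilon$ we have $X\cdot\nu<0$ on $U_\varepsilon(p)$, and $U_\varepsilon(p)\cap U_\varepsilon(q)=\emptyset$. Choose $\operatorname{supp}\chi$ so small that
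$$
\mu_-|_\Sigma=h+k,\qquad h\in C_c^\infty(U_\varepsilon(p)),\quad k\in C_c^\infty(U_\varepsilon(q)).
$$
Since $hk=0$ and $h(t_0,p)\ne0$,
$$
\kappa:=-\int_\Sigma(X\cdot\nu)\,h\mu_-=-\int_\Sigma(X\cdot\nu)\,h^2>0 .
$$
The function $\mu_--w_h$ has trace $k$, so it is an admissible test function in (7). Lemma 1(c) and (a) give
$$
N(h,k)=A(w_h,\mu_-)-A(w_h,w_h)\le-\kappa\tau+C\|w_h\|_\tau-c\|w_h\|_\tau^2\le-\kappa\tau+\frac{C^2}{4c}. \tag{11}
$$
For large $\tau$, the definition of $m_\varepsilon$ and (9) therefore give
$$
1\le|N(h,k)|\le m_\varepsilon(\tau)\,\|e^{\tau\phi}h\|_{C^1}\|e^{-\tau\phi}k\|_{C^1}\le C\tau^2e^{\tau(\ell+2L\varepsilon)}\,m_\varepsilon(\tau).
$$
Together with (10), this places $\limsup_{\tau\to\infty}\tau^{-1}\log m_\varepsilon(\tau)$ within $2L\varepsilon$ of $-\ell$. $\square$

## 6. The data determine the chord integrals of $a/b$

**Proposition 3.** *Suppose that $g_b(t)$ is simple for all $t$, and that $(a_1,b)$ and $(a_2,b)$ have the same map $R$. Then, for every $t_0\in(0,T)$, the function $\big((a_1-a_2)/b\big)(t_0,\cdot)$ has integral zero over every $g_b(t_0)$-chord.*

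*Proof.* Given the chord, use the same $\phi$ and $\mu_\pm$ for both media, and put $h=\mu_+|_\Sigma$, $k=\mu_-|_\Sigma$. In either medium write $w_h=\mu_++y$ with $y\in W_0$.

By (8) and Lemma 1(d), $\|y\|_\tau\le C\tau^{-1/2}$. Since $y|_\Sigma=0$, Lemma 1(c) gives $A(y,\mu_-)=O(\tau^{-1/2})$. Thus, by (7),
$$
N(h,k)=(P+\tau S)(\mu_+,\mu_-)+M(\mu_+,\mu_-)+O(\tau^{-1/2}). \tag{12}
$$

For $F\in\mathcal C$, the identity $e^\Theta F=K\partial_t(e^\Theta F)$ reads
$$
F=K_\tau\big(F+\tau^{-1}\phi_tF+\tau^{-2}F_t\big).
$$
As $\|K_\tau\|\le1$, it follows that $K_\tau F\to F$ in $L^2(Q)$. Applying this to the components of $\mu_+\nabla\phi$, we obtain
$$
\lim_{\tau\to\infty}M(\mu_+,\mu_-)=-\int_Qa|\nabla\phi|^2\mu_+\mu_-=-\int_Q\frac ab\,\mu_+\mu_- .
$$
The forms $N$, $P$ and $S$ are the same for the two media. Subtracting the two versions of (12) and letting $\tau\to\infty$ gives
$$
\int_Q\frac{a_1-a_2}{b}\,\mu_+\mu_-=0 .
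$$
Now shrink $\operatorname{supp}\chi$ and apply (5). $\square$

## 7. Conclusion

The next two statements are classical results of Mukhometov and of Bernstein and Gerver; see [PSU, I] for the history. The use of Santaló's formula for (i) follows Croke [C]. The conformal perturbation in (ii) follows Ivanov [I].

**Lemma 4.** *Let $g$ be a simple metric on $\overline\Omega$.*

- (i) *If $g'=\rho^2g$, with $\rho>0$ smooth, is simple and $d_{g'}=d_g$ on $\Gamma\times\Gamma$, then $\rho=1$.*
- (ii) *If $F\in C^\infty(\overline\Omega)$ has integral zero over every $g$-chord, then $F=0$.*

*Proof.* Let $g'=\rho^2g$ be simple, and write $L_g$, $L_{g'}$ for lengths. We first show that $\rho=1$ whenever
$$
L_{g'}(\gamma)\ge L_g(\gamma)\ \text{ for all $g$-chords }\gamma,\qquad L_g(\gamma')\ge L_{g'}(\gamma')\ \text{ for all $g'$-chords }\gamma'. \tag{13}
$$
Apply (S) to $\rho-1$ in the metric $g$, and to $\rho^{-1}-1$ in the metric $g'$. Since $dV_{g'}=\rho^n\,dV_g$, we get
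$$
\int(\rho-1)\,dV_g\ge0,\qquad\int(1-\rho)\rho^{n-1}\,dV_g\ge0 .
$$
Adding gives $\int(\rho-1)(\rho^{n-1}-1)\,dV_g\le0$. As $n\ge2$, the integrand is positive wherever $\rho\ne1$. Hence $\rho=1$.

(i) Chords minimize length and the boundary distances agree, so (13) holds.

(ii) Take $\rho=1+\varepsilon F$, with $\varepsilon>0$ so small that $\rho>0$ and $g'=\rho^2g$ is simple. Every $g$-chord satisfies $L_{g'}(\gamma)=L_g(\gamma)$. This gives the first half of (13), and also $d_{g'}\le d_g$ on $\Gamma\times\Gamma$. A $g'$-chord $\gamma'$ from $p$ to $q$ therefore satisfies
$$
L_g(\gamma')\ge d_g(p,q)\ge d_{g'}(p,q)=L_{g'}(\gamma').
$$
So (13) holds, and $F=0$. $\square$

**Proof of the Theorem.** The two media have the same map $R$. By Proposition 2, for each $t_0\in(0,T)$ the conformal simple metrics $g_{b_1}(t_0)$ and $g_{b_2}(t_0)$ have the same boundary distances. Lemma 4(i) and continuity in $t$ give $b_1=b_2$ on $\overline Q$. Proposition 3, Lemma 4(ii) and continuity in $t$ then give $a_1=a_2$ on $\overline Q$. $\blacksquare$
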